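\documentclass[12pt, a4paper]{article}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\F}{\mathbb{F}}

\title{Hypercube statistics by averaging over layers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\lambda(n,d,s)$ be the largest proportion of the $d$-dimensional subcubes of $Q_n$ that can meet one set of vertices in exactly $s$ points, and let $\lambda(d,s)$ be its limit as $n$ grows. Alon, Axenovich, and Goldwasser proved that $\lambda(d,s)=1$ only for $s\in\{0,2^{d-1},2^d\}$. We prove this in a few lines from one double count and the fact that a bounded polynomial is constant, with no Ramsey theory, number theory, or Fourier analysis. We also prove all the upper bounds in their main theorem. Their formula for $\lambda(d+2,d,s)$ requires an orthogonal array with distinct rows, a point that their proof leaves open. We supply such arrays for all but finitely many $s$, and for every $s$ if the Hadamard conjecture holds.
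\end{abstract}

\section{Introduction}

Let $Q_n$ be the hypercube on $\{0,1\}^n$. Fix integers $d\ge 1$ and $0\le s\le 2^d$. For $n\ge d$ and $A\subseteq Q_n$, write $\lambda(n,d,s,A)$ for the proportion of $d$-dimensional subcubes $Q$ with $|A\cap Q|=s$, and $\lambda(n,d,s)$ for its maximum over $A$. Averaging over subcubes shows that this maximum cannot increase with $n$, so it has a limit $\lambda(d,s)$. Taking complements gives $\lambda(d,s)=\lambda(d,2^d-s)$.

These parameters were introduced by Alon, Axenovich, and Goldwasser \cite{AAG}, following work of Goldwasser and Hansen \cite{GH}. Bodn\'ar and Pikhurko \cite{BP} determined three nontrivial values, and an analogue for affine subspaces is studied by Xu \cite{X} and by Chao, Xu, and Zakharov \cite{CXZ}.

For $k\ge2$, an \emph{$(s,k)$-array} is a binary $4s\times k$ matrix in which any two columns show each of $00,01,10,11$ in exactly $s$ rows. It is \emph{simple} if its rows are distinct. Let $\omega(s)$ be the largest $k$ for which an $(s,k)$-array exists. This is the clique number of the generalized Johnson graph $J(4s,2s,s)$. In $\pm1$ notation the columns and the all-ones vector are pairwise orthogonal, so $\omega(s)\le 4s-1$, with equality precisely when there is a Hadamard matrix of order $4s$. Let $t(n,k)$ count the edges of the balanced complete $k$-partite graph on $n$ vertices, and put $\pi(n,k)=t(n,k)/\binom n2$.

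\begin{theorem}\label{main}
Let $d\ge1$ and $0\le s\le 2^d$.
\begin{enumerate}
\item[(i)] The equality $\lambda(d,s)=1$ holds exactly for $s\in\{0,2^{d-1},2^d\}$.
\item[(ii)] For $1<s<2^{d-1}$,
$$\lambda(d,s)\le\lambda(d+2,d,s)\le\pi(d+2,\omega(s))\le\Big(1-\frac1{4s-1}\Big)\Big(1+\frac1{d+1}\Big).$$
The middle inequality is an equality if there is a simple $(s,k)$-array with $k=\min\{d+2,\omega(s)\}$.
\item[(iii)] We have $\lambda(d,1)\le\lambda(d+2,d,1)$, and the right side equals $\pi(d+2,3)$ for $d<6$ and $3/4$ for $d\ge6$.
\end{enumerate}
\end{theorem}

This is Theorem 1 of \cite{AAG}, apart from the condition in (ii), which is discussed below.

The simplification lies in part (i). The proof in \cite{AAG} applies the hypergraph Ramsey theorem repeatedly to find a subcube of prime dimension on which $A$ is a union of layers, and ends with three cases and Fermat's little theorem. Part (i) also follows from the bounds on correlation immunity of Friedman \cite{Fr}, Bierbrauer \cite{Bi}, and Fon-Der-Flaass \cite{FDF}. The shortest earlier argument we know is that of \cite{FDF}, which compares the Fourier expansions of the indicator function of $A$ and of its square. Our proof needs only the density of $A$ in each layer. Averaging over layers is the symmetrization of Minsky and Papert \cite{MP}, and our use of it is a qualitative relative of the argument of Nisan and Szegedy \cite{NS} bounding sensitivity in terms of degree. For (ii) and (iii) we follow the count in \cite{AAG}, in a shortened form.

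In \cite{AAG} the equality in (ii) is stated with no condition. The set $A$ there consists of the rows of an array, and it is not checked that these are distinct. They need not be. Writing each row of a $(2,6)$-array twice gives a $(4,6)$-array whose rows, as a set, meet every $4$-dimensional subcube of $Q_6$ in two points instead of four. Nor can the condition be bypassed: for $d+2\le\omega(s)$ the equality says exactly that a simple $(s,d+2)$-array exists. Our second result addresses this gap.

\begin{theorem}\label{simple}
Let $1<s<2^{d-1}$, and assume that either
\begin{enumerate}
\item[(a)] there are Hadamard matrices of all orders $4j$ with $j\le\min\{s,d\}$, or
\item[(b)] $s$ exceeds a suitable absolute constant.
\end{enumerate}
Then there is a simple $(s,k)$-array with $k=\min\{d+2,\omega(s)\}$. Hence $\lambda(d+2,d,s)=\pi(d+2,\omega(s))$, and this equals $1$ if and only if $d+2\le\omega(s)$.
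\end{theorem}

\noindent{\bf Remark.} Hadamard matrices exist for all multiples of four below $2000$, see \cite{EKLO}, so (a) holds whenever $\min\{s,d\}<500$. For the at most finitely many $s\ge500$ not covered by (b), and $d\ge500$, we do not prove the lower bound $\lambda(d+2,d,s)\ge\pi(d+2,\omega(s))$ unconditionally. This is the only respect in which we fall short of the statement printed in \cite{AAG}, and the argument there does not establish it either. No assertion about $\lambda(d,s)$ is affected.

\medskip
Section \ref{sec:proof} contains the whole proof of Theorem \ref{main}. Section \ref{sec:rows} proves Theorem \ref{simple} and is needed only for the gap just described. Section \ref{sec:end} has some remarks and a question. A \emph{$d$-cube} is a $d$-dimensional subcube, and \emph{layer $k$} consists of the vertices with exactly $k$ ones.

\section{Proof of the main result}\label{sec:proof}

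\begin{proof}[Proof of Theorem \ref{main}(i)]
The empty set, the vertices of even weight, and the whole cube give $\lambda(d,s)=1$ for the three listed values. By complementation, it remains to show that $\lambda(d,s)=1$ and $s>0$ imply $s\ge2^{d-1}$.

For each $n\ge d$ take $A_n\subseteq Q_n$ with exactly $s$ points in every $d$-cube, translated so that $0\in A_n$. Let $p_k(n)$ be the density of $A_n$ in layer $k$. The $d$-cubes whose lowest vertex is in layer $k$ have $\binom dj$ vertices each in layer $k+j$, and by symmetry they cover that layer evenly. Averaging over them gives
\begin{equation}\label{rec}
\sum_{j=0}^d\binom dj p_{k+j}(n)=s\qquad(0\le k\le n-d).
\end{equation}
Pass to a subsequence along which each $p_k(n)$ has a limit $p_k$, and put
$$q_k=(-1)^k(2^dp_k-s)\qquad(k\ge0).$$
By \eqref{rec}, $\sum_j(-1)^j\binom dj q_{k+j}=0$ for all $k$. So the $d$-th difference of the sequence vanishes, and $q_k$ is a polynomial in $k$. Being bounded, it is constant. Thus $2^d-s=q_0=q_1\le s$.
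\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii) and (iii)]
Let $s\ge1$, $n=d+2$, $\omega=\omega(s)$, and $A\subseteq Q_n$. Fixing two coordinates $i,j$ splits $Q_n$ into four $d$-cubes. Let $w_{ij}$ be the number of these with exactly $s$ points of $A$, so that $\lambda(n,d,s,A)$ is the average of $w_{ij}/4$. We claim that
\begin{equation}\label{max}
\lambda(n,d,s,A)\le\max\{3/4,\ \pi(n,\omega)\}.
\end{equation}

If $|A|\ne4s$, then every $w_{ij}$ is at most $3$. Suppose that $|A|=4s$, and call $i$ \emph{balanced} if $x_i=1$ for exactly $2s$ points of $A$. If $i$ is not balanced, neither of the halves $x_i=0$ and $x_i=1$ has $2s$ points of $A$, so $w_{ij}\le2$ for all $j$. If $i$ and $j$ are balanced, the four counts have the form $a,2s-a,2s-a,a$, so $w_{ij}\in\{0,4\}$. A $k$-clique of pairs with $w_{ij}=4$ gives an $(s,k)$-array, so $k\le\omega$. If there are $m$ balanced coordinates, Tur\'an's theorem yields
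$$\sum_{i<j}(w_{ij}-2)\le4t(m,\omega)-2\binom m2\le4t(n,\omega)-2\binom n2,$$
where the last step uses $t(r+1,\omega)-t(r,\omega)=r-\lfloor r/\omega\rfloor\ge r/2$. This proves \eqref{max}.

Conversely, take a simple $(s,k)$-array with $k=\min\{n,\omega\}$ and repeat its columns as evenly as possible to obtain $n$ columns. The rows form a set $A$ with $w_{ij}=4$ for $t(n,\omega)$ pairs, so $\lambda(n,d,s)\ge\pi(n,\omega)$.

For $s\ge2$, stacking arrays from Hadamard matrices of orders $8$ and $12$ shows that $7\le\omega\le4s-1$. Part (ii) now follows from the standard estimates
$$1-\frac1\omega\le\pi(n,\omega)\le\Big(1-\frac1\omega\Big)\frac n{n-1}.$$
For $s=1$ we have $\omega=3$, and $000,011,101,110$ is a simple array. Also, the unit vectors together with the all-ones vector give $w_{ij}\ge3$ for all pairs. Hence $\lambda(n,d,1)=\max\{3/4,\pi(n,3)\}$. Since $\pi(n,3)$ is non-increasing and $\pi(8,3)=3/4$, part (iii) follows.
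\end{proof}

\section{Arrays with distinct rows}\label{sec:rows}

We now write arrays with entries $\pm1$, so that the columns have sum zero and are pairwise orthogonal. A simple array is identified with its set of rows. The first step in the next proof is a case of a bound of Carlet, Kiss, and Nagy \cite{CKN}.

\begin{lemma}\label{select}
Let $2\le k\le\omega(s)$. There is a simple $(s,k)$-array if
$$E(s,k):=\binom{4s}2\binom{2s-1}k\Big/\binom{\omega(s)}k<1,$$
and in particular if $k\ge2s$.
\end{lemma}

\begin{proof}
Two rows $u,v$ of an $(s,\omega(s))$-array agree in at most $2s-1$ columns. Otherwise $2s$ such columns and the all-ones vector would be $2s+1$ orthogonal vectors of squared length $4s$, each having inner product $\pm2$ with $e_u+e_v$. Bessel's inequality would then give $(2s+1)/s\le2$. So if we keep $k$ random columns, the expected number of pairs of equal rows is at most $E(s,k)$.
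\end{proof}

When $\omega(s)\ge2s$, the quantity $E(s,k)$ is non-increasing in $k$, and
\begin{equation}\label{E}
E(s,k)\le\binom{4s}2\Big(\frac{2s-1}{\omega(s)}\Big)^k.
\end{equation}
The second lemma uses the standard foldover of an array, see \cite{HSS}.

\begin{lemma}\label{join}
Suppose that $a\le2b$ and $4b\le2^{k-3}$. If there are a simple $(a,k-1)$-array and a simple $(b,k-2)$-array, then there is a simple $(a+2b,k)$-array.
\end{lemma}

\begin{proof}
Call the given arrays $B$ and $D$. The set $C=\{\pm(x,1):x\in D\}$ is a simple $(2b,k-1)$-array made of $4b$ antipodal pairs. If the columns of $B$ are multiplied by random signs, the expectation of $|B\cap C|$ is $4a\cdot8b/2^{k-1}\le2a$. We may therefore assume that at least $4b-2a$ of the pairs avoid $B$. Let $F$ be the union of $2b-a$ of them, and consider
$$\big((B\cup F)\times\{1\}\big)\ \cup\ \big((C\setminus F)\times\{-1\}\big).$$
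The sets $B\cup F$ and $C\setminus F$ each have $2a+4b$ elements and sum to zero. Hence all columns sum to zero, and the last is orthogonal to the others. The first $k-1$ columns are those of $B$ stacked on $C$, so they are pairwise orthogonal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{simple}]
(a) If $4s\le d+2$, then $s\le d$. Thus $\omega(s)=4s-1\ge 2s$, and Lemma \ref{select} applies with $k=\omega(s)$. Otherwise we use the following claim with $k=d+2$.

\smallskip
\emph{If $k<4s\le2^{k-1}$ and there are Hadamard matrices of all orders $4j$ with $j\le\min\{s,k-2\}$, then there is a simple $(s,k)$-array.}
\smallskip

We prove the claim by induction on $k$. If $k\ge s+2$, then $\omega(s)=4s-1$ and $E(s,k)\le E(s,s+2)$. The last quantity is $0$ for $s\le2$. For $s=3,4,5,6$ it equals
$$\frac{66}{462},\quad\frac{840}{5005},\quad\frac{6840}{50388},\quad\frac{45540}{490314},$$
and for $s\ge7$ it is at most $\binom{4s}22^{-s-2}<1$ by \eqref{E}. So Lemma \ref{select} applies. It also covers $(s,k)=(5,6)$, since $\omega(5)=19$ and $E(5,6)=15960/27132$.

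In the remaining cases $k-1\le s\le2^{k-3}$, which forces $k\ge5$, and $s=4$ or $s\ge6$. Put $b=\lceil s/4\rceil$ and $a=s-2b$, so that $a\le2b$ and $a\le s/2$. We have $4a\ge s+1$, directly for $s=4,6$ and from $4a\ge2s-6$ for $s\ge7$. Therefore
$$k-1<4a\le2^{k-2}\qquad\text{and}\qquad k-2<4b\le2^{k-3}.$$
The induction hypothesis and Lemma \ref{join} give the array.

\medskip
(b) We use Theorem 1 of the recent preprint \cite{AH}: for an absolute constant $c$ and every positive multiple $N$ of four, there are at least $N-cN^{3/4}$ pairwise orthogonal vectors in $\{\pm1\}^N$. Normalizing one of them to be the all-ones vector gives $\omega(j)\ge3j$ for all large $j$.

If $k=\omega(s)$, then $k\ge2s$ and Lemma \ref{select} applies. So let $k=d+2$. Then $4s<2^{k-1}$, and hence $k$ is large. By \eqref{E}, every large $j$ with $j\le k\le\omega(j)$ satisfies $E(j,k)\le8k^2(2/3)^k<1$. This settles the case $s\le k$.

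For $s>k$ return to binary entries, and choose $m$ with $k<2^m\le2k$. Let $L\subseteq\F_2^k$ be the row space of an $m\times k$ matrix of rank $m$ with distinct nonzero columns. Every coset of $L$ is a simple $(2^{m-2},k)$-array. Pick $j\equiv s\pmod{2^{m-2}}$ with $k/2\le j\le k$. By the previous paragraph there is a simple $(j,k)$-array $B$. The cosets meeting $B$ cover at most $8k^2\le2^{k-1}$ points, so the other cosets cover more than $4s$ points. Adding $(s-j)/2^{m-2}$ of these other cosets to $B$ gives a simple $(s,k)$-array.
\end{proof}

\section{Concluding remarks}\label{sec:end}

The proof of Theorem \ref{main}(i) uses the boundedness of the indicator function of $A$, but not that it has only two values. The same lines show that if $f:Q_n\to[0,1]$ has mean $\mu$ on every $d$-cube, then the value of $f$ at any vertex and its mean over the neighbours of that vertex add up to $2\mu+o(1)$ as $n\to\infty$. On the other hand, the limit gives no explicit dimension. The bound of Fon-Der-Flaass \cite{FDF} is better in this respect: it shows that $\lambda(n,d,s)<1$ for $n\ge3d-2$ and $s\notin\{0,2^{d-1},2^d\}$.

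If $A$ is allowed to be a multiset, the proof in Section \ref{sec:proof} gives the equality in Theorem \ref{main}(ii) with no condition. For sets, the following remains.

\medskip
\noindent{\bf Question.} Can one show, for every $s$ and without assuming the Hadamard conjecture, that there is a simple $(s,k)$-array whenever $k\le\omega(s)$ and $4s\le2^{k-1}$?

\end{document}
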